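\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,slashed}
\newcommand{\sG}{\sigma G}

\begin{document}
\title{Soft-Gluon Emission and $W$ Exchange in $\bar B^0\to D^{(*)0}\pi^0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The soft-gluon contribution to the color-suppressed decay $\bar B^0\to D^0\pi^0$ has been estimated twice from light-cone sum rules (LCSR). Both estimates cover only the emission topology, and they disagree in sign. We derive the full quark-antiquark-gluon sum rule through twist 4, at leading order in $\alpha_s$, without expanding its spectral density. It contains a $W$-exchange term of the same order as the emission term. In the heavy-quark limit their ratio is $-m_c/m_b$. We trace the sign conflict to a local expansion in the gluon momentum, find a small strong phase, and obtain the corresponding sum rule for $\bar B^0\to D^{*0}\pi^0$. With the inputs of the previous analysis the soft correction to $a_2$ is $0.04\pm0.01$ (parametric error only). This is about $37\%$ of the factorizable value, against the earlier $(50-110)\%$.
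\end{abstract}

\maketitle

\section{Introduction}

QCD factorization \cite{BBNS} applies to $\bar B^0\to D^{(*)+}\pi^-$ because the emitted pion is fast and is produced as a small color singlet. It does not apply to the color-suppressed decays $\bar B^0\to D^{(*)0}\pi^0$, where the emitted meson contains a soft antiquark. The data require $|a_2(D\pi)|\sim0.35-0.60$ and a sizable strong phase \cite{data}. Soft-collinear effective theory expresses the leading amplitude through nonperturbative soft functions and predicts equal rates for $D^0$ and $D^{*0}$ \cite{MPS}. Among the remaining contributions, the one due to a gluon that enters the pion wave function can be calculated from LCSR.

Two such calculations exist. Halperin \cite{Halperin} used the local expansion of Blok and Shifman \cite{BS} and found that the soft gluon cancels about $70\%$ of the $1/N_c$ term in $a_2$. Cui and Li \cite{CL} used Khodjamirian's three-point method \cite{Kh}, as adapted to massive quarks by Meli\'c \cite{Melic}. They found a positive correction, $(50-110)\%$ of the factorizable amplitude. The disagreement is noted again in Ref.~\cite{PR}. We know of no later LCSR analysis of this decay; a chiral quark model estimate is given in Ref.~\cite{LE}.

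The sum rule of Ref.~\cite{CL} has three limitations.
\begin{enumerate}
\item[(1)] It omits $W$ exchange, in which the $\pi^0$ is produced through its $u\bar u$ component. Soft annihilation has been calculated for $B\to\pi\pi$ \cite{KMMM}. It was also studied at twist 3 for $B^0\to D_s^-K^+$ \cite{Mahajan}, where the method was judged inadequate for heavy final states.
\item[(2)] It drops the twist-4 terms with double poles and truncates a Taylor series for the spectral density.
\item[(3)] It applies parametrizations defined for fields on one light ray to fields that are not aligned. This difficulty is discussed for $B$-meson matrix elements in Refs.~\cite{PR,Bartocci}.
\end{enumerate}

We remove all three. The method is that of Ref.~\cite{Kh}, but we interpolate the $D$ meson with a pseudoscalar current. (Spin-zero currents have been used before for emitted charmonia \cite{LWH}.) The heavy-light loop then has only two Dirac structures. Their pion matrix elements are fixed through twist 4 by the standard distribution amplitudes (DA's), even for non-aligned fields, and no double poles occur. One kernel gives both topologies.

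We keep the usual assumptions of the method: leading order in $\alpha_s$, massless light quarks, no four-parton components of the pion, quark-hadron duality, and continuation in the $D\pi$ invariant mass. Section II derives the sum rules and evaluates them. Section III compares them with earlier work and discusses their accuracy.

\section{LCSR's for soft emission and $W$ exchange}

In the operator basis of Ref.~\cite{CL} the weak Hamiltonian is
\begin{equation}
{\cal H}_W=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\Big[\Big(C_1+\frac{C_2}{3}\Big)O_1+2C_2\tilde O_1\Big],
\qquad
\tilde O_1=4(\bar c\gamma_\mu P_Lt^au)(\bar d\gamma^\mu P_Lt^ab),
\end{equation}
where $P_{L,R}=(1\mp\gamma_5)/2$ and $O_1$ is the same operator without the color matrices. The flavor weights of the $\pi^0$ are $\kappa_u=-\kappa_d=1/\sqrt2$. We normalize the soft matrix element to the factorizable emission amplitude:
\begin{equation}
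r=\frac{\langle D^0\pi^0|\tilde O_1|\bar B^0\rangle_S}{\langle O_1\rangle_F},\qquad
\langle O_1\rangle_F=i\kappa_df_Dm_B^2F_0,\qquad \delta a_2=2C_2\,r ,
\end{equation}
with $F_0=F_0^{B\pi}(m_D^2)$.

The correlation function is
\begin{equation}
F=i^2\int d^4x\,d^4y\;e^{-ip_Bx+iQy}\,
\langle\pi^0(q)|T\{m_c\,\bar u\Gamma c(y),\ \tilde O_1(0),\ m_b\,\bar bi\gamma_5d(x)\}|0\rangle ,
\end{equation}
with $\Gamma=i\gamma_5$, $p_B=p+q$ and $Q=p-k$. Here $k$ is the auxiliary momentum of Ref.~\cite{Kh}. We set $q^2=k^2=0$ and $p^2=m_D^2$, and start from large spacelike $Q^2$, $p_B^2$ and $P^2=(Q+q)^2$.

Let $\rho(s,s';P^2)$ be the double spectral density of $F$ in $Q^2$ and $p_B^2$. Duality and Borel transformation in both channels, with continuation to $P^2=m_B^2+i0$, give \cite{Kh}
\begin{equation}
\langle\tilde O_1\rangle_S=\frac{1}{m_D^2f_D\,m_B^2f_B}
\int_{m_c^2}^{s_0^D}\!ds\,w(s)\int_{m_b^2}^{s_0^B}\!ds'\,w'(s')\,\rho(s,s';m_B^2+i0),
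\label{master}
\end{equation}
where $w=e^{(m_D^2-s)/M^2}$ and $w'=e^{(m_B^2-s')/M'^2}$.

Exactly two contractions lead to three-particle DA's. In the emission term $F_C$, the $c$ and $u$ fields form a loop and the pion is made from $\bar dGd$. In the exchange term $F_E$, the $b$ and $d$ fields form a loop and the pion is made from $\bar uGu$. In both, color conservation forces the gluon to leave the loop.

We first calculate the loop. We use $D_\mu=\partial_\mu-igA_\mu$ and the fixed-point gauge centered at the weak vertex, and write $\sG=g\,\sigma^{\mu\nu}G^a_{\mu\nu}t^a$ and $\bar v=1-v$. The propagator $S=-i\langle Tq\bar q\rangle$ is \cite{BB,BBKR}
\begin{equation}
S(y,0)=\int\!\frac{d^4l}{(2\pi)^4}e^{-ily}\bigg\{\frac{\slashed l+m}{l^2-m^2}
-\int_0^1\!dv\,\frac{\bar v(\slashed l+m)\sG(vy)+v\,\sG(vy)(\slashed l+m)}{2(l^2-m^2)^2}\bigg\}.
\end{equation}
This is Eq.~(32) of Ref.~\cite{BBKR} after an integration by parts in $l$. For $S(0,y)$ the exponent changes sign and the weights $v$ and $\bar v$ are interchanged.

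The omitted terms contain two gluon fields or $D^\mu G_{\mu\nu}$, and so belong to four-parton states. To the same accuracy, a Fourier component $G\,e^{i\ell z}$ obeys the free field equation and the Bianchi identity:
\begin{equation}
\slashed\ell\,\sG=\sG\,\slashed\ell=0,\qquad \ell^2G=0 .
\label{eom}
\end{equation}

The emission loop, with $m=m_c$, is
\begin{equation}
J^a_\mu=im\int d^4y\,e^{iQy}\,{\rm Tr}\big[\Gamma S_c(y,0)\gamma_\mu P_Lt^aS_u(0,y)\big].
\end{equation}
For any $\Gamma$ commuting with $\gamma_5$, only the mass term of $S_c$ survives the trace. Put $\bar Q=Q+v\ell$ and $d_c=(l+\bar Q)^2-m^2$. Emission from the heavy and light lines requires, respectively, the finite integrals
\begin{equation}
\int\!\frac{d^4l}{(2\pi)^4}\,l^\rho\Big\{\frac1{d_c^2\,l^2},\ \frac1{d_c\,l^4}\Big\}
=\frac{i\bar Q^\rho}{16\pi^2}\int_0^1du\,\frac{\{u,\ \bar u\}}{m^2-\bar u\bar Q^2}.
\end{equation}
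With ${\rm Tr}\,t^at^b=\delta^{ab}/2$ this gives
\begin{equation}
J^a_\mu=\frac{m^2}{64\pi^2}\int_0^1\!\frac{du\,dv}{m^2-\bar u\bar Q^2}\,
{\rm Tr}\Big[\gamma_\mu P_L\Big(u\,\slashed{\bar Q}\,\Gamma\,\sG^a
+\bar u\big(v\slashed{\bar Q}\,\sG^a+\bar v\,\sG^a\slashed{\bar Q}\big)\Gamma\Big)\Big].
\label{J}
\end{equation}

To attach the other weak current we use ${\rm Tr}[\gamma_\mu P_LY]\,\gamma^\mu P_L=2Y^rP_L$. Here $Y$ is an odd product of Dirac matrices and $Y^r$ is the reversed product, so that $(\sG)^r=-\sG$. Inside the trace, $\Gamma=i\gamma_5$ may be replaced by $i$. Using Eq.~(\ref{eom}), we obtain the effective vertex
\begin{equation}
V\equiv J^a_\mu\gamma^\mu P_Lt^a=-\frac{im_c^2}{32\pi^2}\big[I_1\,\slashed Q\,\sG+I_2\,\sG\,\slashed Q\big]P_L ,
\label{V}
\end{equation}
\begin{equation}
\{I_1,\ I_2\}=\int_0^1du\,dv\,\frac{\{\bar u\bar v,\ u+\bar uv\}}{m_c^2-\bar u(Q^2+2v\,Q\cdot\ell)} .
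\label{I}
\end{equation}
No expansion in $\ell$ has been made. The exchange loop is the Hermitian conjugate of this one, with $b$ in place of $c$:
\begin{equation}
V'=\frac{im_b^2}{32\pi^2}\big[I_1'\,\sG\,\slashed p_B+I_2'\,\slashed p_B\,\sG\big]P_L .
\end{equation}
The $I'_i$ follow from Eq.~(\ref{I}) by $m_c\to m_b$, $Q\to p_B$ and $\ell\to-\ell$.

Next we need matrix elements of $\bar d(0)\ldots G(z)\ldots d(x)$ with $z$ not parallel to $x$. Their Taylor coefficients in $x$ and $z$ are matrix elements of local operators, so they are built from $q_\mu$, $g_{\mu\nu}$ and $\epsilon_{\mu\nu\rho\sigma}$. By dimensional counting, a term with $n_q$ factors of $q$ and $n_x$ factors of the coordinates has twist $5-n_q+n_x$.

Since $q^2=0$, each $q$ carries an open index, or is contracted with a coordinate, or enters an $\epsilon$ tensor, which holds at most one $q$. With one open index, the lowest twist is therefore 4 and occurs only in $q_\lambda f(qx,qz)$. With two open indices, it is 3 and occurs only in $q_\lambda q_\nu f(qx,qz)$. In both cases the next terms are two units of twist higher. The functions $f$ are determined by the aligned configuration $z=vx$. Hence, for arbitrary $x$ and $z$,
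\begin{align}
\langle\pi^0|\bar d(0)\gamma_\lambda\,\sG(z)\gamma_\nu P_R\,d(x)|0\rangle&=-4i\kappa_df_{3\pi}\,q_\lambda q_\nu\,[\phi_{3\pi}],\nonumber\\
\langle\pi^0|\bar d(0)\gamma_\lambda\,\sG(z)P_L\,d(x)|0\rangle&=i\kappa_df_\pi\,q_\lambda\,[\Phi],\label{ME}\\
\langle\pi^0|\bar d(0)\,\sG(z)\gamma_\lambda P_L\,d(x)|0\rangle&=i\kappa_df_\pi\,q_\lambda\,[\bar\Phi],\nonumber
\end{align}
where $[X]=\int{\cal D}\alpha\,X(\alpha_i)\,e^{iq(\alpha_1x+\alpha_3z)}$ and ${\cal D}\alpha=d^3\alpha\,\delta(1-\sum_i\alpha_i)$. Throughout, $\alpha_1$ is the momentum fraction of the spectator (the field in the interpolating current), and a bar on a DA means $\alpha_1\leftrightarrow\alpha_2$. The remaining operator $\bar d\,\sG\gamma_\lambda\gamma_\nu P_Rd$ starts at twist 5, because its symmetric part is proportional to $g_{\lambda\nu}$.

The coefficients in Eq.~(\ref{ME}) follow by contracting the standard definitions, Eqs.~(36)--(38) of Ref.~\cite{BBKR}, where the labels $\alpha_1$ and $\alpha_2$ are opposite to ours. One finds $\Phi=\Phi_\perp+\Phi_\parallel$, with $\Phi_\perp=2(\phi_\perp+\tilde\phi_\perp)$ and $\Phi_\parallel=-(\phi_\parallel+\tilde\phi_\parallel)$. The same combination appears in Eq.~(39) of that paper. The conformal expansion \cite{BF} gives
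\begin{gather}
\phi_{3\pi}=360\,\alpha_1\alpha_2\alpha_3^2\,(1+\ldots),\nonumber\\
\Phi_\perp=40\delta^2\alpha_2\alpha_3^2\,[1+6\epsilon(1-2\alpha_3)],\qquad
\Phi_\parallel=40\delta^2\alpha_1\alpha_2\alpha_3\,[1+6\epsilon(\alpha_1-\alpha_3)].
\label{DA}
\end{gather}
The asymptotic DA's are obtained by dropping the dots and setting $\epsilon=0$.

The remaining heavy propagator carries $k_b=p_B-\alpha_1q$ in $F_C$ and $k_c=Q+\alpha_1q$ in $F_E$. Under the ${\cal D}\alpha$ integral,
\begin{equation}
F_C=4im_b\frac{\langle\bar d\,V(\slashed k_b-m_b)\,d\rangle}{m_b^2-k_b^2},\qquad
F_E=4im_c\frac{\langle\bar u\,(m_c-\slashed k_c)V'\,u\rangle}{m_c^2-k_c^2}.
\label{strings}
\end{equation}
In $F_E$ the spectator is $\bar u$. By charge conjugation, $\Phi$ again belongs to the structure with $\sG$ next to the spectator. The twist-3 matrix element changes sign because it now contains $P_L$. Thus, with $\ell=\alpha_3q$,
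\begin{align}
F_C&=-i\kappa_d\frac{m_c^2m_b}{8\pi^2}(Qq)\int{\cal D}\alpha\,
\frac{I_1\big[m_bf_\pi\Phi+4f_{3\pi}(pq)\phi_{3\pi}\big]+I_2\,m_bf_\pi\bar\Phi}{m_b^2-k_b^2},\label{FC}\\
F_E&=-i\kappa_u\frac{m_b^2m_c}{8\pi^2}(pq)\int{\cal D}\alpha\,
\frac{I_1'\big[m_cf_\pi\Phi-4f_{3\pi}(Qq)\phi_{3\pi}\big]+I_2'\,m_cf_\pi\bar\Phi}{m_c^2-k_c^2}.\label{FE}
\end{align}
These are the complete three-particle terms of twists 3 and 4.

To extract $\rho$, define $E_D=s-P^2$ and $E_B=s'-p^2$. On the double cut,
\[
Qq=-E_D/2,\qquad pq=E_B/2,\qquad k_c^2=s-\alpha_1E_D,\qquad k_b^2=s'-\alpha_1E_B .
\]
Both $E_D$ and $E_B$ are positive for spacelike $P^2$. In $F_C$, the $b$ propagator gives a factor $1/E_B$ and fixes $\alpha_1=(s'-m_b^2)/E_B$. The cut of the loop is $\delta\big(m_c^2-\bar u(s-v\alpha_3E_D)\big)$. It gives a factor $1/(\bar u\alpha_3E_D)$ and fixes $v=\xi/\alpha_3$, where $\xi=(s-m_c^2/\bar u)/E_D$. The condition $0\le v\le1$ becomes $u\le1-m_c^2/s$ and $\alpha_3\ge\xi$. In $F_E$ the two channels change roles.

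Since $\kappa_u=-\kappa_d$, the result is
\begin{equation}
\rho=i\kappa_d\,\frac{m_c^2m_b^2f_\pi}{16\pi^2}\Big[\frac{K_C}{E_B}+\frac{K_E}{E_D}\Big],
\label{rho}
\end{equation}
where $K_C=K(m_c,s,E_D;m_b,s',E_B)$ and $K_E=K(m_b,s',E_B;m_c,s,E_D)$. The common kernel is
\begin{equation}
K(m,s,E;m',s',E')=\int_0^{1-m^2/s}\!\!du\int_\xi^b\frac{dt}{t}
\Big[\Big(1-\frac\xi t\Big)\Big(X+\frac{2\eta E'}{m'}\phi_{3\pi}\Big)+\frac u{\bar u}\,Y+\frac\xi t\,Z\Big],
\label{K}
\end{equation}
\begin{equation}
\xi=\frac{s-m^2/\bar u}{E},\qquad a=\frac{s'-m'^2}{E'},\qquad b=1-a,\qquad \eta=\frac{f_{3\pi}}{f_\pi}.
\end{equation}
Here $(X,Y,Z)=(\Phi,\bar\Phi,\bar\Phi)$, and the DA's are evaluated at $(a,\,b-t,\,t)$. For sufficiently negative $P^2$ one has $0\le\xi<b\le1$ throughout the duality region. We continue from there through the upper half of the $P^2$ plane.

For the asymptotic DA's the $t$ integrals are elementary:
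\begin{align}
\int_\xi^b\frac{dt}t\Big(1-\frac\xi t\Big)\phi_{3\pi}&=60a(b-\xi)^3,\nonumber\\
\int_\xi^b\frac{dt}t\Big(1-\frac\xi t\Big)\Phi&=40\delta^2\Big[\frac{(b-\xi)^3}6+\frac a2(b^2-\xi^2)-ab\,\xi\ln\frac b\xi\Big],\\
\int_\xi^b\frac{dt}t\Big(\frac u{\bar u}+\frac\xi t\Big)\bar\Phi&=40\delta^2ab\Big[\frac u{\bar u}(b-\xi)+\xi\ln\frac b\xi\Big].\nonumber
\end{align}
The logarithms cancel, leaving
\begin{equation}
K=\int_0^{1-m^2/s}\!\!du\,\Big\{\Big[\frac{20}3\delta^2+120\,\eta\,\frac{s'-m'^2}{m'}\Big](b-\xi)^3
+20\delta^2a(b^2-\xi^2)+40\delta^2ab(b-\xi)\frac u{\bar u}\Big\}.
\label{Kas}
\end{equation}
This is rational in $P^2$, so the continuation amounts to setting $E_D=s-m_B^2<0$.

The logarithms do not cancel for $\epsilon\ne0$. The DA's are polynomials that vanish at $t=0$, so the only nonpolynomial part of the $t$ integral is $\beta\,\xi\ln(b/\xi)$, with
\[
\beta=\lim_{t\to0}\frac{\bar\Phi-\Phi}{t}=240\,\delta^2\epsilon\,ab(b-a).
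\]
In $K_C$ the continuation takes $\xi$ to $|\xi|e^{i\pi}$ at fixed $b$. In $K_E$ it leaves $\xi$ fixed and returns $b=(m_c^2-P^2)/(s-P^2)$ to the positive axis with no net phase. Therefore
\begin{equation}
{\rm Im}\,K_C=240\pi\,\delta^2\epsilon\,ab(b-a)\int_0^{1-m_c^2/s}du\,|\xi|,\qquad {\rm Im}\,K_E=0 .
\label{Im}
\end{equation}
A soft gluon thus generates a strong phase at order $\alpha_s^0$. A Taylor series in $\xi$ cannot reproduce it.

To keep the ratio $r$ at a single order of approximation, we take $f_D$ from the bare loop with the same current:
\begin{equation}
m_D^2f_D^2=\frac{3m_c^2}{8\pi^2}N_D,\qquad N_D=\int_{m_c^2}^{s_0^D}ds\,w\,\Big(1-\frac{m_c^2}s\Big)^2 .
\label{ND}
\end{equation}
Equations (\ref{master}) and (\ref{rho}) then give the final sum rule,
\begin{equation}
r=r_C+r_E=\frac{m_b^2f_\pi}{6m_B^4f_BF_0N_D}\int_{m_c^2}^{s_0^D}\!ds\,w\int_{m_b^2}^{s_0^B}\!ds'\,w'
\Big[\frac{K_C}{s'-m_D^2}-\frac{K_E}{m_B^2-s}\Big].
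\label{final}
\end{equation}

The decay $\bar B^0\to D^{*0}\pi^0$ follows from the same loop with $\Gamma=\Gamma_*=\slashed Q\slashed q-Qq$. This current couples only to $1^-$ states and selects longitudinal polarization. Since $\Gamma_*^r=-\Gamma_*$, Eq.~(\ref{J}) gives
\begin{equation}
V_*=\frac{m_c^2}{32\pi^2}\int_0^1\!\frac{du\,dv}{m_c^2-\bar u\bar Q^2}
\big[\bar u\bar v\,\Gamma_*\slashed Q\,\sG+u\,\sG\,\Gamma_*\slashed{\bar Q}+\bar uv\,\Gamma_*\sG\,\slashed Q\big]P_L .
\end{equation}
For any vector $n$, $\Gamma_*\slashed n$ equals $(qn)\slashed Q-(Qn)\slashed q$ plus an $\epsilon$ term orthogonal to $q$. In Eq.~(\ref{ME}) it can therefore be replaced by $(Qq)\slashed n$. For the last term of $V_*$ we write $\Gamma_*\sG=\{\Gamma_*,\sG\}-\sG\,\Gamma_*$. The anticommutator contracts the gluon field with $q$ and $Q$. The counting argument above applies again, and the standard definitions give
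\begin{equation}
\langle\pi^0|\bar d\,\{\Gamma_*,\sG\}\gamma_\nu P_L\,d|0\rangle=2i\kappa_df_\pi(Qq)\,q_\nu\,[\bar\Phi_\parallel].
\end{equation}

Now remove the common factor $i(Qq)$ from the correlator. In $F_C$, the only change is $\bar\Phi\to2\bar\Phi_\parallel-\bar\Phi$ in the term with weight $\bar uv$. In $F_E$, the factor $m_c-\slashed k_c$ of Eq.~(\ref{strings}) becomes $-m_c\Gamma_*/(Qq)-\slashed k_c$. The kernel (\ref{K}) is thus unchanged except that
\begin{equation}
(X,Y,Z)_C=(\Phi,\ \bar\Phi,\ \bar\Phi_\parallel-\bar\Phi_\perp),\qquad
(X,Y,Z)_E=(\Phi_\perp-\Phi_\parallel,\ -\bar\Phi,\ -\bar\Phi).
\label{star}
\end{equation}
The factorizable loop has the same spectral function as before, with vertex $\Gamma_*\slashed Q$, which selects the form factor $F_+$. The ratio $r^*$ for $D^{*0}\pi^0$ is therefore Eq.~(\ref{final}) with the substitutions (\ref{star}), $m_D\to m_{D^*}$, and $m_B^2F_0\to(m_B^2-m_{D^*}^2)F_+^{B\pi}(m_{D^*}^2)$.

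We next take $m_{b,c}\to\infty$ at fixed $m_c/m_b<1$. Put $s=m_c^2+2m_c\omega$, $s'=m_b^2+2m_b\omega'$, $M^2=2m_c\tau$ and $M'^2=2m_b\tau$. By heavy-flavor symmetry, the two channels share the threshold $\omega_0$ and the binding energy $\bar\Lambda$. The variables $u$, $\xi$ and $a$ are all of order $\Lambda/m$, so Eq.~(\ref{K}) reduces to
\begin{equation}
K_C\to\frac{2\omega}{m_c}(h_4+h_3\,\omega'),\qquad K_E\to\frac{2\omega'}{m_b}(h_4+h_3\,\omega),
\end{equation}
\begin{equation}
h_4=\int_0^1\frac{dt}t\,\Phi(0,1-t,t),\qquad
h_3=4\eta\int_0^1\frac{dt}t\,\frac{\partial\phi_{3\pi}}{\partial\alpha_1}(0,1-t,t).
\end{equation}
For asymptotic DA's, $h_4=20\delta^2/3$ and $h_3=240\eta$. Both denominators in Eq.~(\ref{final}) tend to $m_b^2-m_c^2$, and the weight $ww'$ becomes symmetric in $\omega$ and $\omega'$. Hence
\begin{equation}
\frac{r_E}{r_C}\to-\frac{m_c}{m_b},
\label{ratio}
\end{equation}
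whatever the values of $\tau$, $\omega_0$ and the conformal coefficients of the DA's.

With the bare-loop decay constants, $mf^2=(3/\pi^2)\int_0^{\omega_0}d\omega\,\omega^2e^{(\bar\Lambda-\omega)/\tau}$, the sum of the two terms is
\begin{equation}
\langle\tilde O_1\rangle_S\to i\kappa_d\,\frac{f_\pi}{6\lambda}\,\frac{\sqrt{m_bm_c}}{m_b+m_c}
\int_0^{\omega_0}\!d\omega\,e^{(\bar\Lambda-\omega)/\tau}(h_4+h_3\,\omega),\qquad
\frac1\lambda=\frac{\int_0^{\omega_0}d\omega\,\omega\,e^{-\omega/\tau}}{\int_0^{\omega_0}d\omega\,\omega^2e^{-\omega/\tau}} .
\label{HQ}
\end{equation}
The expression for $1/\lambda$ is the leading-order sum rule for the inverse moment of the heavy-meson DA \cite{BIK}. Equation (\ref{HQ}) scales as $m^0$, as does $f_Dm_B^2F_0$. In this limit the soft term is therefore not suppressed relative to the factorizable one.

The substitutions (\ref{star}) affect only $Y$, $Z$ and $\Phi_\parallel\propto a$, all of which drop out in the limit. With the large-recoil relation $m_B^2F_0=(m_B^2-m_D^2)F_+$ \cite{Charles}, we obtain $r^*\to r$. The equality of the $D$ and $D^*$ amplitudes, known for the leading term \cite{MPS}, thus also holds for this subleading one.

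For the numerical estimate we use asymptotic DA's and the central inputs of Ref.~\cite{CL}, so that the results can be compared directly:
\begin{itemize}
\item $D$ channel: $m_D=1.87$ GeV, $m_c=1.3$ GeV, $s_0^D=6$ GeV$^2$, $M^2=1.5$ GeV$^2$.
\item $B$ channel: $m_B=5.28$ GeV, $m_b=4.7$ GeV, $s_0^B=35$ GeV$^2$, $M'^2=10$ GeV$^2$, $f_B=0.18$ GeV, $F_0=0.30$.
\item Pion, at $\mu=2.4$ GeV: $f_{3\pi}=0.0026$ GeV$^2$ and $\delta^2=0.17$ GeV$^2$. We take $f_\pi=0.131$ GeV.
\end{itemize}

In Eq.~(\ref{Kas}), $\xi$ and $u$ belong to the channel that contains the loop, while $a$ and $b$ belong to the other. The $u$ integrals are elementary, so Eq.~(\ref{final}) is a sum of products of one-dimensional integrals. We evaluated these by hand with Simpson's rule, using four or eight intervals. The loop moments $\int ds\,w\int du\,(\ldots)$ and their $B$-channel counterparts are, in GeV$^2$:
\begin{center}
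\begin{tabular}{c|cccccc}
 & $1$ & $\xi$ & $\xi^2$ & $\xi^3$ & $u/\bar u$ & $\xi u/\bar u$\\ \hline
$c\bar u$ loop & 1.69 & $-0.081$ & 0.0068 & $-0.0007$ & 0.64 & $-0.028$\\
$b\bar d$ loop & 2.25 & 0.335 & 0.072 & 0.018 & 0.33 & 0.038
\end{tabular}
\end{center}
Also $N_D=0.79$ GeV$^2$. The remaining integrations give, in GeV units,
\begin{align}
r_C&=0.0146\,(55.6\,\eta+7.8\,\delta^2)=0.0161+0.0194\simeq0.036,\\
r_E&=-0.0146\,(44.2\,\eta+1.5\,\delta^2)=-0.0128-0.0038\simeq-0.017 .
\end{align}
The first number in each sum is twist 3 and the second is twist 4. The twist-3 terms largely cancel between the two topologies.

Changing $M^2$ to 1 or 2 GeV$^2$, or $M'^2$ to 8 or 12 GeV$^2$, keeps $r$ between about $0.018$ and $0.021$. Combining this with $30\%$ errors on $f_{3\pi}$ and $\delta^2$ \cite{Kh}, we find
\begin{equation}
r=0.019\pm0.005 .
\label{num}
\end{equation}
Equation (\ref{Im}) gives ${\rm Im}\,r\simeq0.006\,\epsilon$, which is $0.002$ for the value $\epsilon=0.36$ quoted in Ref.~\cite{CL}.

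\section{Discussion and Conclusion}

With $C_1=-0.257$ and $C_2=1.117$ \cite{CL}, the factorizable part of $a_2$ is $0.115$. Equation (\ref{num}) then gives
\begin{equation}
\delta a_2=0.04\pm0.01,\qquad \frac{\delta a_2}{C_1+C_2/3}=0.37\pm0.10 .
\end{equation}
Emission alone gives $0.69$ for this ratio, inside the range $0.54-1.15$ of Ref.~\cite{CL}. The exchange term removes almost half of it. The imaginary part of $\delta a_2$ is about $0.005$.

Two limits of our formulas can be checked against published results. First, for $I_1=I_2$ the numerator of Eq.~(\ref{FC}) is proportional to
\[
2(pq)f_{3\pi}\phi_{3\pi}+m_bf_\pi(2\tilde\phi_\perp-\tilde\phi_\parallel).
\]
This is the combination in Eq.~(20) of Ref.~\cite{Halperin}, which confirms the relative sign and weight of the two twists.

Second, for $\xi\to0$ the $D$ channel enters $r_C$ only through $\frac12\langle1/u\rangle$ and $\frac12\langle1/\bar u\rangle$. The averages are taken with the normalized DA $\phi_D(u)=(2u/N_D)\int ds\,w\,\theta(1-m_c^2/s-u)$. Replace the $D$ by a pion, so that $m_D=0$ and $\langle1/u\rangle=3$. The twist-3 part of $r_C$ becomes
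\begin{equation}
\frac{m_b^3f_{3\pi}}{2m_B^4f_BF_0}\int_{m_b^2/s_0^B}^1\frac{db}{b^2}\,w'\int_0^b\frac{dt}t\,\phi_{3\pi}(1-b,b-t,t).
\end{equation}
This agrees in sign and normalization with the $B\to\pi\pi$ result, Eqs.~(18) and (30) of Ref.~\cite{Kh}, which was obtained with an axial current.

The sign conflict between Refs.~\cite{Halperin} and \cite{CL} can now be explained. At $P^2=m_B^2$ the emission kernel has $-0.27<\xi\le0$ and $0.52<b\le1$ over the full input ranges of Ref.~\cite{CL}. Every term in Eq.~(\ref{Kas}) is then non-negative, so $r_C>0$ for all Borel parameters.

Reference \cite{Halperin} places the gluon field at the weak vertex, which amounts to setting $\ell=0$ in Eq.~(\ref{I}). The spectral densities of $I_1$ and $I_2$ then become $m_c^2/(2s^2)$ and $1/s-m_c^2/(2s^2)$. These are positive and independent of $P^2$. The unexpanded densities carry the factor $1/(s-P^2)$, which changes sign on continuation. The two treatments therefore agree in sign at spacelike $P^2$ and disagree at $P^2=m_B^2$.

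Setting $\ell=0$ in our sum rule gives $r_C\simeq-0.16$. This is close to the value $-0.12$ implied by Ref.~\cite{Halperin}, whose ratio $-0.7$ equals $6r$. But the expansion parameter is $\alpha_3(m_B^2-s)/(s-m_c^2)$, which exceeds $5\alpha_3$ for our inputs, so the negative sign comes from using the expansion outside its range. Khodjamirian had already observed that the local expansion gives the wrong $m_b$ scaling in $B\to\pi\pi$ \cite{Kh}.

The error in Eq.~(\ref{num}) is not a full theoretical uncertainty. It leaves out variation of the quark masses, thresholds and $f_BF_0$. It also leaves out nonasymptotic DA's, twist 5, condensates and radiative corrections. The last two may be sizable: using $f_D=0.17$ GeV in place of Eq.~(\ref{ND}) would halve both $r_C$ and $r_E$, without changing their signs or their ratio.

The exchange term also involves polynomial DA's continued to $-0.2<\alpha_1<0$, just as the emission term involves them at small negative $\alpha_3$. This is an assumption of the method, and it deserves attention in view of the reservations of Ref.~\cite{Mahajan}. In the heavy-quark limit only the endpoint values and slopes of the DA's survive, so Eq.~(\ref{ratio}) needs no extrapolation over a finite interval.

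In conclusion, Eqs.~(\ref{K}), (\ref{final}) and (\ref{star}) give the three-particle soft-gluon amplitudes for $\bar B^0\to D^{(*)0}\pi^0$ through twist 4, with both topologies included. Emission raises $a_2$, and $W$ exchange cancels a fraction of the increase that tends to $m_c/m_b$ for heavy quarks. For $D^0\pi^0$ the remainder is roughly a tenth of the measured $|a_2|$ and is nearly real. At this order, soft gluons cannot account for the observed rate or phase, which must come mainly from contributions not calculated here, such as the leading term of Ref.~\cite{MPS}.

\end{document}
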